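\documentclass{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{assumption}{Assumption}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\leftf}{\operatorname{left}}
\newcommand{\rightf}{\operatorname{right}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\setof}{\mathcal{D}}

\begin{document}
\title{The path lattice of a plane graph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We give a short proof of the theorem of Matuschke and Peis that the simple $s$-$t$-paths of a plane graph, ordered by the left/right relation, form a submodular lattice. The proof includes their explicit description of meet and join. It examines face potentials only along a single path, where they satisfy two inequalities that survive taking minima and maxima. The analysis of cycles, which makes up most of the original proof, is not needed. We also give short proofs that the lattice is consecutive for $s$-$t$-planar embeddings, and that among planar graphs only the $s$-$t$-planar ones admit a consecutive and submodular path lattice.
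\end{abstract}

\section{Introduction and preliminaries}

Several algorithms for planar networks process paths from left to right. The oldest is the uppermost path algorithm of Ford and Fulkerson~\cite{FF56}, which finds a maximum flow when the source $s$ and the sink $t$ both lie on the infinite face. If $s$ lies elsewhere, paths can wind around it, and ``left'' is defined by means of potentials on the faces. The resulting \emph{left/right relation} was used by Klein~\cite{Kl05} for shortest paths and by Borradaile and Klein~\cite{BK09} for maximum flows.

Face potentials are also a well-known source of lattices. Khuller, Naor and Klein~\cite{KNK93} obtained a distributive lattice of planar circulations by taking pointwise minima and maxima of potentials; see Propp~\cite{Pr02} and Felsner and Knauer~\cite{FK09} for related constructions. This does not settle the case of paths, because the flow obtained in this way from two simple paths may contain cycles. A topological relative of the problem, concerning isotopy classes of arcs on a punctured sphere, was treated by Haettel and Huang~\cite[Section~5.6]{HH22} using a cyclic cover and a local-to-global theorem for lattices.

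Matuschke and Peis~\cite[Theorem~3.4]{MP12} proved that the simple $s$-$t$-paths do form a lattice, and that it is submodular. They decompose the flow just mentioned into a path and cycles, and show that all the cycles have the same orientation. This is the hard part of their proof. It involves a classification of darts, a ``change of tracks'' lemma, a contraction of the common edges, the choice of a special segment of a hypothetical cycle, and a count of the darts entering and leaving that segment. We know of no other proof of their theorem.

\paragraph{Our results} We prove the same theorem without looking at these cycles. The construction of meet and join is that of~\cite{MP12}. So is the observation that two paths can be compared by inspecting only the faces next to one of them. In~\cite{MP12} this observation shows that a common lower bound is the greatest one. We point out that it also shows that the candidate is a lower bound in the first place, which is what the orientation of the cycles was needed for. It then remains to compute one potential along one path. This is done by two inequalities that are closed under minima and maxima, and which replace the non-crossing lemma \cite[Lemma~3.2]{MP12}. For completeness we also reprove the two accompanying theorems on $s$-$t$-planar graphs. No result of~\cite{MP12} is assumed.

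\paragraph{Outline} The rest of this section fixes notation and gives a test for meets and joins (Lemma~\ref{lem_border}). Section~\ref{sec_stplanar} applies the test to $s$-$t$-plane graphs and Section~\ref{sec_general} to arbitrary plane graphs. Section~\ref{sec_characterization} characterizes $s$-$t$-planarity. The whole proof of the main result, Theorem~\ref{thm_main}, consists of Lemma~\ref{lem_border} and Section~\ref{sec_general}.

\subsection{Lattices}

The following properties come from the theory of lattice polyhedra of Hoffman and Schwartz~\cite{HS78}.

\begin{definition}[Lattices, submodularity, consecutivity]
A family of sets with a partial order $\preceq$ is a \emph{lattice} if any two members $P, Q$ have a greatest common lower bound $P \wedge Q$, their \emph{meet}, and a least common upper bound $P \vee Q$, their \emph{join}. The lattice is \emph{submodular} if always
\[
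(P \wedge Q) \cup (P \vee Q) \subseteq P \cup Q
\quad\text{and}\quad
(P \wedge Q) \cap (P \vee Q) \subseteq P \cap Q,
\]
and \emph{consecutive} if $P \preceq Q \preceq R$ implies $P \cap R \subseteq Q$.
\end{definition}

\subsection{Graphs and flows}

\begin{assumption}
Throughout, $G$ is a finite connected plane graph with distinct vertices $s$ and $t$, where $t$ lies on the infinite face $f_\infty$.
\end{assumption}

Each edge gives two opposite \emph{darts}, $d$ and $\rev(d)$. The faces on the two sides of a dart $d$ are $\leftf(d)$ and $\rightf(d)$; they may coincide. A path is a sequence of darts, which we also treat as a set, and it is \emph{simple} if it visits no vertex twice. We write $\paths$ for the set of simple $s$-$t$-paths.\footnote{Paths may use edges in either direction. This covers directed graphs as well: by submodularity, the paths that use only forward darts are closed under meet and join.}

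We work with real functions $\delta$ on the darts that satisfy $\delta(\rev(d)) = -\delta(d)$, and put $\setof(\delta) := \{d : \delta(d) > 0\}$. Such a function is a \emph{circulation} if its net outflow is $0$ at every vertex. It is a \emph{unit flow} if its net outflow is $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. A path $P \in \paths$ gives the unit flow $\delta_P$ that is $1$ on the darts of $P$, $-1$ on their reverses, and $0$ elsewhere. For a real function $\phi$ on the faces, let
\[
\partial\phi(d) := \phi(\rightf(d)) - \phi(\leftf(d)).
\]
We use three textbook facts.
\begin{itemize}
\item[(F1)] Every $\partial\phi$ is a circulation. Conversely, every circulation equals $\partial\phi$ for exactly one $\phi$ with $\phi(f_\infty) = 0$, its \emph{face potential}. Integral circulations have integral face potentials.
\item[(F2)] A simple path does not separate the plane: any two faces are connected by a walk in the dual graph that crosses no edge of the path.
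\item[(F3)] If $\delta$ is a unit flow, then $\setof(\delta)$ contains a simple $s$-$t$-path.
\end{itemize}

\subsection{The left/right relation}

Inequalities, minima and maxima of functions are understood pointwise.

\begin{definition}[Left/right relation]
For $P, Q \in \paths$, let $\phi_{PQ}$ be the face potential of $\delta_P - \delta_Q$. We write $P \preceq Q$, and call $P$ \emph{right of} $Q$, if $\phi_{PQ} \leq 0$.
\end{definition}

The uniqueness in (F1) gives $\phi_{QP} = -\phi_{PQ}$ and $\phi_{PR} = \phi_{PQ} + \phi_{QR}$. Since $\phi_{PQ} = 0$ exactly when $P = Q$, the relation is a partial order. Let us say that a face \emph{borders} a path $R$ if it equals $\leftf(d)$ or $\rightf(d)$ for some $d \in R$. Meets and joins can be recognized on these faces alone.

\begin{lemma}[Border lemma]
\label{lem_border}
Let $P, Q, R \in \paths$. If $\min(\phi_{PR}, \phi_{QR})$ vanishes on all faces bordering $R$, then $R$ is the meet of $P$ and $Q$. If $\max(\phi_{PR}, \phi_{QR})$ vanishes on these faces, then $R$ is their join.
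\end{lemma}
\begin{proof}
For any $S \in \paths$, every value of $\phi_{SR}$ is attained on a face bordering $R$.\footnote{This is the observation taken from the proof of \cite[Theorem~3.4]{MP12}.} Indeed, by (F2) we can walk from any face to a face bordering $R$ without crossing $S$. If we stop at the first such face, we do not cross $R$ either, so $\phi_{SR}$ is constant along the walk.

Suppose the minimum vanishes on the bordering faces. Then $\phi_{PR}$ and $\phi_{QR}$ are non-negative there, and hence everywhere. Thus $R \preceq P, Q$. If $S \preceq P, Q$, then $\phi_{SR} = \phi_{SP} + \phi_{PR} \leq \phi_{PR}$ and likewise $\phi_{SR} \leq \phi_{QR}$. So $\phi_{SR}$ is non-positive on the bordering faces, and hence everywhere. Thus $S \preceq R$. For the join, reverse all inequalities.
\end{proof}

\section{Uppermost paths and the $s$-$t$-plane case}
\label{sec_stplanar}

We first apply the border lemma in the case where meet and join can be read off the drawing. Nothing in this section is used in Section~\ref{sec_general}.

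\begin{assumption}
In this section the embedding is \emph{$s$-$t$-planar}, that is, $s$ also lies on $f_\infty$.
\end{assumption}

Let $H$ be a connected subgraph containing $s$ and $t$. A simple $s$-$t$-path in $H$ is \emph{uppermost} (\emph{lowermost}) if each of its darts has the infinite face of $H$ on its left (right). To find one, follow the boundary of that face from $s$ to $t$ in the appropriate direction and discard closed subwalks.

We use the classical device of a return edge (cf.~\cite{FF56, Ha81}). Let $G'$ arise from $G$ by drawing a dart $d_0$ from $t$ to $s$ in $f_\infty$. For $P \in \paths$, let $h_P$ be $1$ on the faces of $G'$ to the right of the simple cycle $P \cup \{d_0\}$, and $0$ on those to its left. Then $\partial h_P = \delta_P$ on the darts of $G$. A difference $h_P - h_Q$ vanishes on both sides of $d_0$, which are the two parts of $f_\infty$. We may therefore view it as a function on the faces of $G$, and (F1) gives $\phi_{PQ} = h_P - h_Q$.

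\begin{theorem}[{\cite[Theorem~2.7]{MP12}}]
\label{thm_stplanar}
For an $s$-$t$-planar embedding, $(\paths, \preceq)$ is a consecutive and submodular lattice. The subgraph $H$ formed by two paths $P, Q \in \paths$ has $P \wedge Q$ as its only lowermost path and $P \vee Q$ as its only uppermost path.
\end{theorem}
\begin{proof}
For a dart $d$, write $l$ and $r$ for its left and right face in $G'$.

\emph{Meet and join.} Let $U$ be an uppermost path of $H$ and $d \in U$. The potentials $\phi_{PU}$ and $\phi_{QU}$ change only across edges of $H$, so they vanish throughout its infinite face. Hence $h_P(l) = h_Q(l) = h_U(l) = 0$, and so $\delta_P(d) = h_P(r)$ and $\delta_Q(d) = h_Q(r)$. One of these two numbers is non-zero, as the edge of $d$ is in $H$. Thus $d \in P \cup Q$ and $\max(h_P(r), h_Q(r)) = 1 = h_U(r)$. So $\max(\phi_{PU}, \phi_{QU})$ vanishes on both sides of $d$, and the border lemma gives $P \vee Q = U \subseteq P \cup Q$. Reflecting the plane gives the corresponding statement for the meet.

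\emph{Consecutivity.} If $P \preceq Q \preceq R$ and $d \in P \cap R$, then $h_Q(r) \geq h_P(r) = 1$ and $h_Q(l) \leq h_R(l) = 0$. Hence $d \in Q$.

\emph{Submodularity.} The inclusion for unions was shown above. The one for intersections is consecutivity applied to $P \wedge Q \preceq P, Q \preceq P \vee Q$.
\end{proof}

\section{The path lattice of an arbitrary plane graph}
\label{sec_general}

Now $s$ may lie anywhere. Fix $P, Q \in \paths$ and let $\phi := \phi_{PQ}$. Following Matuschke and Peis, we define
\[
\delta^{P \wedge Q} := \delta_P - \partial \max(\phi, 0),
\qquad
\delta^{P \vee Q} := \delta_P - \partial \min(\phi, 0),
\]
and put $D^{P \wedge Q} := \setof(\delta^{P \wedge Q})$ and $D^{P \vee Q} := \setof(\delta^{P \vee Q})$. These dart sets already satisfy the inclusions required for submodularity.

\begin{lemma}
\label{lem_flows}
Both $\delta^{P \wedge Q}$ and $\delta^{P \vee Q}$ are unit flows with values in $\{-1, 0, 1\}$. Moreover, $D^{P \wedge Q} \cup D^{P \vee Q} \subseteq P \cup Q$ and $D^{P \wedge Q} \cap D^{P \vee Q} \subseteq P \cap Q$.
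\end{lemma}
\begin{proof}
Both are integral unit flows by (F1). For real $a$ and $b$, the numbers $\max(a,0) - \max(b,0)$ and $\min(a,0) - \min(b,0)$ lie between $0$ and $a - b$. As $\partial\phi = \delta_P - \delta_Q$, the value of either flow on a dart $d$ therefore lies between $\delta_P(d)$ and $\delta_Q(d)$. This gives the range of values and the first inclusion. The second follows from $\delta^{P \wedge Q} + \delta^{P \vee Q} = 2\delta_P - \partial\phi = \delta_P + \delta_Q$.
\end{proof}

To apply the border lemma, we have to carry the value $0$ from the infinite face back along a path. The next lemma provides the means. Its inequalities link the two sides of the path crosswise, like the laces of a shoe.

\begin{notation}
For a path $R \in \paths$ with darts $d_1, \ldots, d_k$ in this order, let $l_i := \leftf(d_i)$ and $r_i := \rightf(d_i)$, and let $l_{k+1} := r_{k+1} := f_\infty$.
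\end{notation}

\begin{lemma}[Lacing lemma]
\label{lem_lacing}
For all $R, S \in \paths$, the potential $\psi = \phi_{SR}$ satisfies
\begin{equation}
\label{eq_lacing}
\psi(r_i) \leq \psi(l_{i+1})
\quad\text{and}\quad
\psi(r_{i+1}) \leq \psi(l_i)
\qquad (1 \leq i \leq k).
\end{equation}
\end{lemma}
\begin{proof}
Draw a dart $d_{k+1}$ from $t$ to a new vertex inside $f_\infty$ and append it to both $R$ and $S$. This changes neither the set of faces nor $\psi$.

Move counterclockwise on a small circle around $v := \head(d_i)$. Darts entering $v$ are crossed from left to right, and darts leaving $v$ from right to left. Since $\partial\psi = \delta_S - \delta_R$, the dart $d_i$ contributes $-1$ to the change of $\psi$. The only positive contributions are $+1$ from $d_{i+1}$ and $+1$ from a dart of $S$ entering $v$, and $S$ has at most one such dart. So the total change of $\psi$ is at most $0$ along any arc of the circle that crosses $d_i$ but not $d_{i+1}$. One such arc leads from $l_{i+1}$ to $r_i$, and another from $l_i$ to $r_{i+1}$ (Figure~\ref{fig_lacing}).
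\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=stealth]
\foreach \x in {0, 6.5} {
  \begin{scope}[xshift=\x cm]
    \fill (0,0) circle (2.5pt);
    \node at (0,0.3) {$v$};
    \draw[->, very thick] (-2,0) node[left] {$d_i$} -- (-0.1,0);
    \draw[->, very thick] (0.1,0) -- (2,0) node[right] {$d_{i+1}$};
    \node at (-1.5,0.4) {$l_i$};
    \node at (-1.5,-0.4) {$r_i$};
    \node at (1.5,0.4) {$l_{i+1}$};
    \node at (1.5,-0.4) {$r_{i+1}$};
  \end{scope}
}
\draw[->, thick, dashed] (12:0.9) arc (12:202:0.9);
\begin{scope}[xshift=6.5cm]
  \draw[->, thick, dashed] (160:0.9) arc (160:350:0.9);
\end{scope}
\end{tikzpicture}
\caption{The two arcs in the lacing lemma. The first runs from just after $d_{i+1}$ to just after $d_i$, the second from just before $d_i$ to just before $d_{i+1}$. Other edges at $v$ are not drawn.}
\label{fig_lacing}
\end{center}
\end{figure}

\begin{theorem}[{\cite[Theorem~3.4]{MP12}}]
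\label{thm_main}
$(\paths, \preceq)$ is a submodular lattice. For all $P, Q \in \paths$, each of the sets $D^{P \wedge Q}$ and $D^{P \vee Q}$ contains exactly one simple $s$-$t$-path, and these paths are $P \wedge Q$ and $P \vee Q$, respectively.
\end{theorem}
\begin{proof}
By (F3), $D^{P \wedge Q}$ contains a simple $s$-$t$-path. Let $R$ be any such path. Since $\phi_{QR} = \phi_{PR} - \phi$, we have
\[
\mu := \min(\phi_{PR}, \phi_{QR}) = \phi_{PR} - \max(\phi, 0),
\qquad\text{and so}\qquad
\partial\mu = \delta^{P \wedge Q} - \delta_R.
\]
Both flows on the right equal $1$ on the darts of $R$. Hence $\mu$ has the same value $\mu_i$ on $l_i$ and on $r_i$. The inequalities~\eqref{eq_lacing} hold for $\phi_{PR}$ and for $\phi_{QR}$, and therefore for their minimum $\mu$. For $\mu$ they read $\mu_i \leq \mu_{i+1}$ and $\mu_{i+1} \leq \mu_i$. Thus
\[
\mu_1 = \mu_2 = \dots = \mu_{k+1} = \mu(f_\infty) = 0.
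\]
By the border lemma, $R$ is the meet of $P$ and $Q$. In particular, $R$ is unique.

For a path $R \subseteq D^{P \vee Q}$, the same argument with $\min$ and $\max$ interchanged shows that $R$ is the join. Submodularity now follows from Lemma~\ref{lem_flows}.
\end{proof}

\section{Consecutivity and $s$-$t$-planar graphs}
\label{sec_characterization}

A graph is \emph{$s$-$t$-planar} if it has an $s$-$t$-planar embedding. For the converse of Theorem~\ref{thm_stplanar} we follow the plan of~\cite{MP12} and use Kuratowski's theorem: every non-planar graph contains a subdivision of $K_{3,3}$ or $K_5$. The next lemma and the four paths for $K_{3,3}$ are theirs. For $K_5$, we use four paths where they use eight. In this section, $\preceq$ denotes an arbitrary partial order on $\paths$.

\begin{lemma}
\label{lem_comparable}
Let $(\paths, \preceq)$ be a submodular lattice. If $P, Q \in \paths$ are vertex-disjoint apart from a common initial and a common final segment, possibly without edges, then they are comparable.
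\end{lemma}
\begin{proof}
The path $P \vee Q$ lies in $P \cup Q$, so it is $P$ or $Q$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{MP12}}]
The planar graph $G$ is $s$-$t$-planar if and only if some partial order makes $\paths$ a consecutive and submodular lattice.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm_stplanar}. For the other, suppose that $\preceq$ is such an order but $G$ is not $s$-$t$-planar. Adding an edge $e$ between $s$ and $t$ then creates a subdivision of $K_{3,3}$ or $K_5$, which must use $e$. Let $s'$ and $t'$ be the ends of the subdivided edge containing $e$, named so that $s', s, t, t'$ occur on it in this order (possibly $s' = s$ or $t' = t$). For further branch vertices $x$ and $y$, we write $[xy]$ for the path that runs from $s$ to $s'$, follows the subdivided edges $s'x$, $xy$ and $yt'$, and runs from $t'$ to $t$. We define $[x]$ likewise, using $s'x$ and $xt'$. These paths avoid $e$ and belong to $\paths$.

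\emph{The case $K_{3,3}$.} Let the two sides be $\{t', a, b\}$ and $\{s', c, d\}$. By Lemma~\ref{lem_comparable}, the paths $[ac]$, $[ad]$, $[bc]$, $[bd]$ form a chain, and by symmetry we may take $[ac]$ to be its least element. If $[ac] \prec [ad] \prec [bc]$, consecutivity forces $[ad]$ to use $ct'$. If $[ac] \prec [bc] \prec [ad]$, it forces $[bc]$ to use $s'a$. Both conclusions are false.

\emph{The case $K_5$.} By Lemma~\ref{lem_comparable}, the other three branch vertices can be named so that $[a] \prec [b] \prec [c]$, and $[ac]$ is comparable with $[b]$. If $[a] \prec [b] \prec [ac]$, consecutivity forces $[b]$ to use $s'a$. If $[ac] \prec [b] \prec [c]$, it forces $[b]$ to use $ct'$. Again both conclusions are false.
\end{proof}

\section{Conclusion and outlook}

The lattice property comes from two features of a simple path. It does not separate the plane, which gives the border lemma, and it enters each vertex at most once, which gives the lacing lemma. The cycles in $D^{P \wedge Q}$ and $D^{P \vee Q}$ play no role. One may ask how much of this remains true for homologous paths on other orientable surfaces. The obstacle for our argument is (F1): a path $R$ extracted from $D^{P \wedge Q}$ is not guaranteed to be homologous to $P$, and without this the potential $\phi_{PR}$ is undefined.

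\end{document}
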